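\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{stage}}

\title{Sparse Covers of Optimal Stretch for Minor-Free Graphs\\ via First Points of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every edge-weighted $K_h$-minor-free graph has sparse covers with stretch $4+\eps$ and overlap $h^{O(\log(1/\eps))}$. The diameter bound holds inside each cluster, and the cover splits into $h^{O(\log(1/\eps))}$ families of disjoint clusters. For each fixed $\eps$ the overlap is polynomial in $h$, which settles two questions of Conroy and Filtser. The previous bound at this stretch was $O(1/\eps)^h$, and polynomial overlap was known at stretch $8+\eps$ with weak diameter. The growth of the exponent is necessary. For fixed $\eps$ and large $k$, the worst-case optimal overlap on graphs of treewidth $k$ is $k^{\log_2(1/\eps)+O(1)}$, so no bound polynomial in both $h$ and $1/\eps$ is possible. The construction orders the vertices along shortest paths and groups balls according to their first points in this order.
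\end{abstract}

\section{Introduction}

We study sparse covers of graphs that exclude a clique minor. Let $G$ be a finite connected undirected graph with positive edge lengths, let $d$ be its shortest-path distance, and write $B(x,r)=\{y:d(x,y)\le r\}$. A \emph{cover at radius $r$} is a family of vertex sets, called \emph{clusters}, such that every ball $B(x,r)$ lies in a cluster. It has \emph{stretch} $\beta$ if every cluster has diameter at most $\beta r$. The cover is \emph{weak} if diameters are measured in $G$, and \emph{strong} if they are measured in the subgraphs induced by the clusters. Its \emph{overlap} is the largest number of clusters that share a vertex. Stretch and overlap are also called padding and sparsity.

A cover has $s$ \emph{layers} if it is the union of $s$ families of pairwise disjoint clusters. Its overlap is then at most $s$, and completing each layer with singletons gives a sparse partition cover in the sense of~\cite{cf,filtser}. Applications to routing use strong covers, and applications to metric embeddings use layers~\cite{filtser}.

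Filtser~\cite{filtser} showed that $K_h$-minor-free graphs have strong covers with stretch $4+\eps$ and $O(1/\eps)^h$ layers. The constant $4$ cannot be lowered if the overlap is to be independent of the number of vertices. Conroy and Filtser~\cite{cf} reduced the number of layers to $O(h^4/\eps^2)$, but their covers are weak and have stretch $8+\eps$. They asked whether polynomial overlap is possible for strong covers of constant stretch, and whether it is possible at stretch $4+\eps$. One construction achieves both. Throughout the paper,
\[
  0<\eps\le\tfrac12 \qquad\text{and}\qquad L=\lceil\log_2(1/\eps)\rceil .
\]

\begin{theorem}\label{thm:main}
Let $h\ge3$. Every $K_h$-minor-free graph has, at every radius, a strong cover with stretch $4+\eps$ and $h^{O(L)}$ layers. The constant in the exponent is absolute, and the cover can be computed in expected polynomial time.
\end{theorem}

The bound can also be written as $(1/\eps)^{O(\log h)}$, so it replaces the exponent $h$ in Filtser's bound by $O(\log h)$. As a polynomial in $h$, its degree grows when $\eps$ shrinks. This growth cannot be avoided, even by weak covers without layers.

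\begin{theorem}\label{thm:lower}
For every integer $k\ge 2L+3$, there is a graph of treewidth at most $k$ in which every weak cover at radius $1$ with stretch $4+\eps$ has overlap at least $\lfloor (k-3)/L\rfloor^{L}$.
\end{theorem}

Graphs of treewidth at most $h-2$ exclude $K_h$. Theorem~\ref{thm:lower} therefore gives a lower bound of $h^{L/2}$ for $K_h$-minor-free graphs whenever $h\ge4L^2+5$. In this range the optimal overlap is $h^{\Theta(\log(1/\eps))}$. In particular, stretch $4+\eps$ admits no overlap bound polynomial in both $h$ and $1/\eps$, although stretch $8+\eps$ does.

A finer analysis of the same construction matches the leading coefficient of the exponent in Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:sharp}
Every graph of treewidth at most $k$, where $k\ge1$, has at every radius a strong cover with stretch $4+\eps$ and $O_\eps(k^{L+16})$ layers. For $K_h$-minor-free graphs, $O_\eps(h^{2L+23})$ layers suffice.
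\end{theorem}

For minor-free graphs we do not determine the leading coefficient, which lies between $1$ and $2$. When $h$ is fixed and $\eps$ tends to zero, trees give a lower bound of $1/\eps$ (Proposition~\ref{prop:tree}). The optimal overlap is then polynomial in $1/\eps$, and we do not determine its degree.

\subsection{Related work}

Awerbuch and Peleg~\cite{ap} introduced sparse covers and obtained strong stretch $4j-2$ with overlap $O(jn^{1/j})$ on all $n$-vertex graphs, for every integer $j\ge1$. For $K_h$-minor-free graphs, the decomposition of Klein, Plotkin, and Rao~\cite{kpr} leads to weak covers with stretch $O(h^2)$ and $2^h$ layers~\cite{ft,klmn}. Abraham, Gavoille, Malkhi, and Wieder~\cite{agmw} gave strong covers with stretch $O(h^2)$ and overlap $2^{O(h)}h!$. Besides the result quoted above, Filtser~\cite{filtser} gave strong covers with stretch $O(h)$ and $O(h^2)$ layers. We use these covers at a radius much smaller than $r$.

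For treewidth $k$, Filtser et al.~\cite{ffiklmz} obtained weak covers with stretch $6$ and overlap polynomial in $k$, and a layered version with stretch $12$. Path separators give strong covers of small stretch whose overlap grows with $n$. Busch, LaFortune, and Tirthapura~\cite{blt} obtained stretch $8$ and overlap $O_h(\log n)$ in this way. Elkin and Shabat~\cite{es} recently obtained hierarchical covers with stretch $4+\eps$ and size polylogarithmic in $n$.

Assigning each ball to its first vertex in an order is the method of Grohe, Kreutzer, and Siebertz~\cite{gks}, who bound the resulting overlap by a weak coloring number. Filtser~\cite{filtser} applies a similar rule to a cop decomposition. The quantity behind this rule is the number of distinct first points among the sets that contain a given point. Zhou, Cao, and Zhang~\cite{zcz} analyze it under the name \emph{load} for online hitting set. We bound a metric version of it, in which nearby first points are counted together. Our order comes from the cop decompositions of Andreae~\cite{andreae} and Abraham et al.~\cite{aggnt}, in the form of the isometric path decompositions of van den Heuvel et al.~\cite{heuvel}.

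\subsection{Technical overview}

The construction has three steps.
\begin{description}
\item[Ordering.] Delete shortest paths one after another so that each remaining component is adjacent to at most $h^2$ deleted paths. Order the vertices by the time of their deletion.
\item[Clustering.] For each vertex $x$, let $u(x)$ be the first point of the slightly enlarged ball $B(x,R)$, where $R=(1+\eps/4)r$. Take an auxiliary cover whose clusters have diameter at most $\eps r/2$. Merge the balls $B(x,r)$ whose points $u(x)$ are assigned to the same auxiliary cluster, and add connecting paths.
\item[Coloring.] Color the intersection graph of the resulting clusters greedily to obtain the layers.
\end{description}
The stretch is immediate. To bound the overlap at a vertex $q$, we show that the points $u(x)$ with $x\in B(q,r)$ lie in few very small balls.

Walk from $q$ to $x$ along a shortest path, and write $\sigma=R-r$. At a vertex $z$ at distance $s$ from $q$, we have
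\[
  B(z,s+\sigma)\subseteq B(x,R).
\]
Consider the moment just before the first vertex of $B(z,s+\sigma)$ is deleted. At that moment a single remaining component contains this ball, and hence the next $s+\sigma$ units of the walk. When the walk later leaves the component, it steps onto one of at most $h^2$ deleted paths. Up to a small relative error, there are only $O(h^2)$ places where this can happen. Each such choice nearly doubles $s+\sigma$, so after $O(L)$ choices we know a component that contains the whole walk. Three more choices locate $u(x)$ to any desired precision, at a cost polynomial in that precision.

The lower bound uses the same doubling. It starts from a tree of depth $L$ whose edge lengths double from one level to the next. By copying parts of the tree many times, we force the unit balls around its leaves into distinct clusters. All these clusters contain the root.

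\section{First points of balls in geodesic decompositions}\label{sec:general}

This section applies to every graph with a suitable partition into shortest paths. Section~\ref{sec:covers} constructs the partitions and derives the covers.

\subsection{Geodesic decompositions and portals}

\begin{definition}[Geodesic decomposition]
Let $Q_1,Q_2,\ldots$ be vertex-disjoint paths that together contain all vertices of $G$. The \emph{domain} $D_i$ is the component of $G-(Q_1\cup\dots\cup Q_{i-1})$ that contains $Q_i$. The sequence is a \emph{geodesic decomposition of width at most $w$} if, for every $i$, the path $Q_i$ is a shortest path in $D_i$ between its ends, and at most $w-1$ earlier paths have a neighbor in $D_i$.
\end{definition}

Fix such a decomposition. Order the vertices by listing those of $Q_1$, then those of $Q_2$, and so on. The \emph{first point} of a nonempty vertex set is its earliest vertex. We use two consequences of the definition.
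\begin{itemize}
\item[(F1)] If $A$ induces a connected subgraph and its first point lies on $Q_i$, then $A\subseteq D_i$. In particular, this holds when $A$ is a ball.
\item[(F2)] If $z\notin D_i$ has a neighbor in $D_i$, then $z\in Q_j$ for some $j<i$, and $D_i\subseteq D_j$.
\end{itemize}
We also use the following observation about balls.
\begin{itemize}
\item[(F3)] If $u$ is the first point of $B(x,\rho)$ and $z$ lies on a shortest path from $x$ to $u$, then $u$ is the first point of $B(z,d(z,u))$.
\end{itemize}
Indeed, the latter ball contains $u$ and is contained in $B(x,\rho)$.

\begin{definition}[Portals]
Let $v\in D_i$ and $a\ge0$. The set $Z_i(v,a)$ of \emph{portals} consists of the vertices $z$ such that $z\in Q_i$ or $z\notin D_i$, and some walk of length at most $a$ from $v$ to $z$ has all its vertices, except possibly the last, in $D_i$.
\end{definition}

\begin{lemma}\label{lem:portals}
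For every $\delta>0$, the set $Z_i(v,a)$ is covered by at most $w(2a/\delta+1)$ balls of radius $\delta$.
\end{lemma}
\begin{proof}
By (F2), the portals lie on at most $w$ paths $Q_j$, and each of these satisfies $D_i\subseteq D_j$. Two portals on $Q_j$ are joined through $v$ by a walk in $D_j$ of length at most $2a$. Since $Q_j$ is a shortest path in $D_j$, all its portals lie on a subpath of length at most $2a$. A maximal set of these portals with pairwise distances greater than $\delta$ along $Q_j$ has at most $2a/\delta+1$ members. Use them as centers.
\end{proof}

\subsection{Balls with nearby centers}

We first consider balls of arbitrary radii whose centers almost coincide.

\begin{lemma}\label{lem:near}
Let $0<\delta\le R$ and let $c$ be a vertex. The first points of all balls $B(z,\rho)$ with $d(c,z)\le\delta$ and $0\le\rho\le R$ are covered by at most $6w(R/\delta)^2$ balls of radius $4\delta$.
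\end{lemma}
\begin{proof}
Let $u$ be the first point of such a ball. By (F3), we may assume $\rho=d(z,u)$. If $\rho<2\delta$, then $u\in B(c,4\delta)$. Otherwise choose the integer $j\ge1$ with $(j+1)\delta\le\rho<(j+2)\delta$. Then
\[
  B(z,(j-1)\delta)\subseteq B(c,j\delta)\subseteq B(z,\rho).
\]
Let $Q_i$ contain the first point of $B(c,j\delta)$. The index $i$ depends only on $c$ and $j$, and (F1) gives $B(c,j\delta)\subseteq D_i$. The vertex $u$ is no later than that first point, so $u\in Q_i$ or $u\notin D_i$.

Follow a shortest path from $z$ to $u$ until it leaves $D_i$ or ends, and call the vertex reached $y$. A shortest path from $c$ to $z$ lies in $B(c,\delta)\subseteq D_i$, so $y\in Z_i(c,2R)$. If $y\ne u$, then $y\notin D_i$, and hence $d(z,y)>(j-1)\delta$. In either case $d(y,u)\le3\delta$.

By Lemma~\ref{lem:portals}, at most $5wR/\delta$ balls of radius $\delta$ cover $Z_i(c,2R)$. The concentric balls of radius $4\delta$ cover every first point $u$ that has this value of $j$. There are at most $R/\delta$ values of $j$, so $1+5w(R/\delta)^2$ balls suffice in total.
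\end{proof}

\subsection{Doubling along a shortest path}

For the rest of this section, fix a vertex $q$, radii $0<r'<R$, and integers $m\ge2$ and $t\ge1$ such that
\begin{equation}\label{eq:steps}
  (2-1/m)^t\ge R/\sigma,\qquad\text{where }\sigma=R-r'.
\end{equation}
For each $x\in B(q,r')$, fix a shortest path $P_x$ from $q$ to $x$. The parameter $m$ controls the relative error in each step, and $t$ is the number of steps.

\begin{lemma}\label{lem:double}
There is a set $I$ of at most $(10mw)^t$ indices with the following property. For every $x\in B(q,r')$, some $i\in I$ satisfies $P_x\subseteq D_i$ and $B(x,R)\cap Q_i\ne\varnothing$.
\end{lemma}
\begin{proof}
For $\ell\ge0$, put
\[
  b_\ell=(2-1/m)^\ell\sigma,\qquad a_\ell=b_\ell-\sigma,\qquad \delta_\ell=\frac{b_\ell}{2m}.
\]
Then $a_{\ell+1}\le2b_\ell$ and $a_{\ell+1}-a_\ell=b_\ell-2\delta_\ell$. Call an index $i$ \emph{$\ell$-good for $x$} if $B(x,R)$ meets $Q_i$ and $D_i$ contains every vertex of $P_x$ within distance $a_\ell$ of $q$. We construct sets $I_\ell$ of size at most $(10mw)^\ell$ that contain an $\ell$-good index for every $x\in B(q,r')$. Since $a_t\ge r'$ by \eqref{eq:steps}, the set $I=I_t$ proves the lemma. The domain of a good index contains $q$, so we may discard any index whose domain does not.

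Let $I_0$ consist of the index of the path containing $q$. Given $I_\ell$, form $I_{\ell+1}$ as follows. For each $i\in I_\ell$, use Lemma~\ref{lem:portals} to cover $Z_i(q,a_{\ell+1})$ by at most $w(8m+1)$ balls of radius $\delta_\ell$. For each center $c$, include the index of the path that contains the first point of $B(c,b_\ell-\delta_\ell)$. Also include $i$ itself. The size grows by a factor of at most $w(8m+1)+1\le10mw$.

Fix $x$, and let $i\in I_\ell$ be $\ell$-good for $x$. If $i$ is also $(\ell+1)$-good, we are done. Otherwise, let $z$ be the vertex of $P_x$ outside $D_i$ that is nearest to $q$. Then
\[
  a_\ell<d(q,z)\le a_{\ell+1}.
\]
Thus $z\in Z_i(q,a_{\ell+1})$, and one of the chosen centers $c$ satisfies $d(c,z)\le\delta_\ell$. Put $A=B(c,b_\ell-\delta_\ell)$. Since $d(z,x)<r'-a_\ell=R-b_\ell$, we have
\begin{equation}\label{eq:sandwich}
  B(z,b_\ell-2\delta_\ell)\subseteq A\subseteq B(z,b_\ell)\subseteq B(x,R).
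\end{equation}

Let $Q_j$ contain the first point of $A$, so that $j$ is one of the indices included in $I_{\ell+1}$. By \eqref{eq:sandwich}, the ball $B(x,R)$ meets $Q_j$. The vertex $z\in A$ has a neighbor in $D_i$, and by (F2) it precedes every vertex of $D_i$. Hence $A\cup D_i$ is connected and its first point lies on $Q_j$. By (F1),
\[
  A\cup D_i\subseteq D_j.
\]
The vertices of $P_x$ before $z$ lie in $D_i$. A vertex of $P_x$ at or after $z$ and within distance $a_{\ell+1}$ of $q$ is within distance $a_{\ell+1}-a_\ell=b_\ell-2\delta_\ell$ of $z$, so it lies in $A$. Therefore $j$ is $(\ell+1)$-good for $x$.
\end{proof}

Combining the two lemmas gives the main estimate. Its exponent $t$ depends on the margin $\sigma$, while the precision $\delta$ enters only through a polynomial factor.

\begin{proposition}\label{prop:first}
Let $0<\delta\le R$. The first points of the balls $B(x,R)$ with $x\in B(q,r')$ are covered by at most
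\[
  30\,(10mw)^t\,w^2(R/\delta)^3
\]
balls of radius $4\delta$.
\end{proposition}
\begin{proof}
Take $I$ from Lemma~\ref{lem:double}, keeping only indices whose domains contain $q$. For each $i\in I$, cover $Z_i(q,2R)$ by at most $5wR/\delta$ balls of radius $\delta$. Apply Lemma~\ref{lem:near} at each center. This gives at most the stated number of balls.

Let $x\in B(q,r')$, and let $u$ be the first point of $B(x,R)$. Choose $i\in I$ as in Lemma~\ref{lem:double}. Since $B(x,R)$ meets $Q_i$, we have $u\in Q_i$ or $u\notin D_i$. Follow a shortest path from $x$ to $u$ until it leaves $D_i$ or ends, and call the vertex reached $z$. Prefixing this path with $P_x$ shows that $z\in Z_i(q,2R)$. Thus $z$ is within distance $\delta$ of one of the centers. By (F3), the vertex $u$ is the first point of $B(z,d(z,u))$, so it is covered by the balls obtained at that center.
\end{proof}

\section{Sparse covers for minor-free graphs}\label{sec:covers}

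We prove Theorems~\ref{thm:main} and~\ref{thm:sharp} together. The proofs use two published results.

\begin{theorem}[Filtser {\cite[Theorem~1]{filtser}}]\label{thm:filtser}
There is an absolute constant $\gamma\ge1$ such that every $K_h$-minor-free graph has, at every radius, a strong cover with stretch $\gamma h$ and at most $\gamma h^2$ layers. The cover can be computed in expected polynomial time.
\end{theorem}

\begin{theorem}[Kostochka~\cite{kostochka}, Thomason~\cite{thomason}]\label{thm:density}
Every simple $K_s$-minor-free graph on $n$ vertices has $O(ns\sqrt{\log s})$ edges.
\end{theorem}

\subsection{Decompositions of small width}

The following construction is standard~\cite{andreae,aggnt,heuvel}. We include it to verify the width bound in our notation.

\begin{lemma}\label{lem:width}
For $h\ge3$, a $K_h$-minor-free graph has a geodesic decomposition of width at most $h^2$, computable in polynomial time. A graph of treewidth at most $k$ has one of width at most $k+1$.
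\end{lemma}
\begin{proof}
Delete connected vertex sets one at a time, maintaining the following invariant. For each component $D$ of the remaining graph, the deleted sets adjacent to $D$ are pairwise adjacent. There are then at most $h-2$ such sets, since together with $D$ they form a clique minor.

To delete the next set, choose a component $D$ and a shortest-path tree of $D$ with an arbitrary root. For each deleted set adjacent to $D$, take a tree path from the root to a neighbor of that set. Delete the union $X$ of these paths and the root. The set $X$ is connected and adjacent to every earlier set adjacent to $D$, so the invariant persists.

List the chosen tree paths in any order and remove from each the prefix covered by its predecessors. If no path was chosen, list the root alone. This splits $X$ into at most $h-2$ nonempty paths, which we append to the decomposition. Each is a shortest path in $D$, and hence in its own domain, which is a subgraph of $D$. Every vertex outside this domain and adjacent to it lies in $X$ or in a deleted set adjacent to $D$. These sets consist of at most $(h-1)(h-2)\le h^2$ paths in total, including the path itself.

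For the second statement, root a tree decomposition of width at most $k$. List the vertices as one-vertex paths by nondecreasing depth of their highest bags. Let $v$ have highest bag $W$. The bags that meet the domain of $v$ form a connected subtree that contains $W$ and no bag of smaller depth. They therefore lie in the subtree rooted at $W$. An earlier vertex adjacent to the domain occurs in one of these bags and also in a bag no deeper than $W$. It must belong to $W$, so there are at most $k$ such vertices.
\end{proof}

\subsection{The clusters}

Let $G$ be $K_h$-minor-free, and fix a geodesic decomposition of width at most $w$ and a radius $r>0$. Put
\[
  R=\Bigl(1+\frac\eps4\Bigr)r,\qquad \delta=\frac{\eps r}{8\gamma h},\qquad \Delta=(4+\eps)r .
\]
Apply Theorem~\ref{thm:filtser} at radius $4\delta$, and call the clusters of that cover \emph{cores}. Every core has strong diameter at most $\eps r/2$. We keep each core in only one layer.

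For each vertex $x$, let $u(x)$ be the first point of $B(x,R)$, and choose a core $K(x)\supseteq B(u(x),4\delta)$. Let $Y_x$ be the union of $B(x,r)$ and a shortest path from $x$ to $u(x)$. For each core $K$, define
\[
  O_K=\bigcup_{x:\,K(x)=K}Y_x,\qquad C_K=K\cup O_K .
\]
The sets $C_K$ are our clusters. They form a cover at radius $r$, since $B(x,r)\subseteq C_{K(x)}$. Every vertex of $Y_x$ reaches $u(x)\in K(x)$ by a walk in $Y_x$ of length at most $r+R$. The strong diameter of each cluster is therefore at most
\begin{equation}\label{eq:diam}
  2(r+R)+\eps r/2=\Delta .
\end{equation}

\begin{lemma}\label{lem:local}
Let $m\ge2$ and $t$ be integers with $(2-1/m)^t\ge2^{L+4}$, and put
\[
  N=36\,(10mw)^t\,w^2(R/\delta)^3 .
\]
For every vertex $q$ and every layer of cores, the ball $B(q,\delta)$ meets $O_K$ for at most $N$ cores $K$ of that layer.
\end{lemma}
\begin{proof}
Put $r'=r+\delta$. Then $R-r'\ge\eps r/8$, so $R/(R-r')\le9/\eps\le2^{L+4}$ and \eqref{eq:steps} holds.

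Suppose that $Y_x$ meets $B(q,\delta)$. If $B(x,r)$ meets $B(q,\delta)$, then $x\in B(q,r')$, and $u(x)$ lies in one of the balls of Proposition~\ref{prop:first}. Otherwise the chosen path from $x$ to $u(x)$ has a vertex $z\in B(q,\delta)$. By (F3), the vertex $u(x)$ then lies in one of the balls given by Lemma~\ref{lem:near} with $c=q$.

These two families depend on $q$ but not on $x$, and together they have at most $N$ balls of radius $4\delta$. If $u(x)$ lies in the ball with center $c$, then $c\in B(u(x),4\delta)\subseteq K(x)$. Within one layer, at most one core contains $c$.
\end{proof}

The lemma already bounds the overlap by $\gamma h^2(N+1)$. It remains to split the clusters into layers.

\subsection{Coloring the clusters via random sampling}

Bounded overlap alone does not give a coloring. For example, the rows and columns of a planar grid have overlap two, and their intersection graph is dense. We use the stronger statement in Lemma~\ref{lem:local}, which implies that a short walk meets few of the sets $O_K$. The proof combines the sampling method of Clarkson and Shor~\cite{cs} with the idea, used by Biswal, Lee, and Rao~\cite{blr}, of extracting a minor from paths that meet only when they represent adjacent edges.

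\begin{lemma}\label{lem:color}
The clusters $C_K$ arising from one layer of cores can be split into $O(h^3N\Delta/\delta)$ families of pairwise disjoint clusters, in polynomial time.
\end{lemma}
\begin{proof}
Take any $n$ cores $K_1,\ldots,K_n$ of the layer, and write $O_i$ and $C_i$ for their associated sets. Let $E$ be the set of pairs $ij$ with $i\ne j$ and $C_i\cap C_j\ne\varnothing$. We show that $|E|=O(h^3N\Delta/\delta)\cdot n$. Every subgraph of the intersection graph then has a vertex of degree $O(h^3N\Delta/\delta)$, and greedy coloring proves the lemma.

Choose a vertex $c_i\in K_i$ for each $i$. For $ij\in E$, use \eqref{eq:diam} to choose a walk $P_{ij}$ from $c_i$ to $c_j$ in $C_i\cup C_j$ of length at most $2\Delta$. Its vertices are covered by at most $2\Delta/\delta+1$ balls of radius $\delta$. By Lemma~\ref{lem:local}, it meets at most $M=N(2\Delta/\delta+1)$ of the sets $O_1,\ldots,O_n$.

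Sample each index independently with probability $p=1/(2M)$. Let $H$ be the graph on the sampled indices that keeps an edge $ij\in E$ if $P_{ij}$ misses $O_l$ for every sampled $l\notin\{i,j\}$. Each member of $E$ is kept with probability at least $p^2(1-Mp)=p^2/2$.

Edges $ij$ and $i'j'$ of $H$ with four distinct ends have disjoint walks. Indeed, a common vertex would lie in $C_i\cup C_j$. It would miss $O_i\cup O_j$ because $i'j'$ was kept, so it would lie in $K_i\cup K_j$. By symmetry it would also lie in $K_{i'}\cup K_{j'}$, whereas cores in one layer are disjoint.

We claim that $H$ has no $K_{h^2}$ minor. Suppose it has one, with branch sets $X_{a,b}$ for $1\le a,b\le h$. Let $H_a$ be the connected subgraph of $H$ induced by $\bigcup_bX_{a,b}$, and let $W_a$ be the union of the walks of its edges. The sets $W_1,\ldots,W_h$ are connected and pairwise disjoint, and $c_i\in W_a$ for every vertex $i$ of $H_a$. For $a<b$, choose an edge $e_{ab}$ of $H$ between $X_{a,b}$ and $X_{b,a}$. These edges form a matching, so their walks are pairwise disjoint. The walk of $e_{ab}$ joins $W_a$ to $W_b$ and misses every other $W_c$. It therefore contains a path from $W_a$ to $W_b$ whose interior misses all of $W_1,\ldots,W_h$. These paths and sets form a $K_h$ minor of $G$, a contradiction.

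Theorem~\ref{thm:density} now gives $|E(H)|\le O(h^3)|V(H)|$. Taking expectations yields $|E|p^2/2\le O(h^3)pn$, and hence $|E|=O(h^3M)\cdot n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
By \eqref{eq:diam}, the clusters form a strong cover with stretch $4+\eps$. Apply Lemma~\ref{lem:color} to each of the at most $\gamma h^2$ layers of cores. Both $R/\delta$ and $\Delta/\delta$ are $O(h/\eps)$, so the total number of layers is
\begin{equation}\label{eq:layers}
  O\bigl((10mw)^t\,w^2h^9/\eps^4\bigr)
\end{equation}
whenever $m\ge2$ and $(2-1/m)^t\ge2^{L+4}$. The parameters $m$ and $t$ occur only in the analysis.

For Theorem~\ref{thm:main}, take $w=h^2$ from Lemma~\ref{lem:width}, together with $m=2$ and $t=2L+8$. Since $1/\eps\le2^L$, the bound \eqref{eq:layers} is $h^{O(L)}$. Apart from one application of Theorem~\ref{thm:filtser}, the construction takes deterministic polynomial time.

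For Theorem~\ref{thm:sharp}, take $m=t=L+5$. Bernoulli's inequality gives
\[
  (2-1/m)^m=2^m\Bigl(1-\frac1{2m}\Bigr)^m\ge2^{m-1}=2^{L+4}.
\]
Now \eqref{eq:layers} is $O_\eps(w^{L+7}h^9)$. With $w=h^2$ this is $O_\eps(h^{2L+23})$. For treewidth at most $k$, use $w=k+1$ and $h=k+2$ to obtain $O_\eps(k^{L+16})$.
\end{proof}

\section{Matching lower bounds via bounded treewidth}\label{sec:lower}

We first build a weighted tree and reveal it in stages. At each stage we attach many copies of its unrevealed part to the part already revealed. Repeated copying of this kind also appears in the lower bounds for weak coloring numbers in~\cite{gkrss}. Here it forces two copies of a ball into one cluster, and the edge lengths then keep all later balls out of that cluster.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
  b=\lfloor(k-3)/L\rfloor\ge2,\qquad M=b^L,\qquad \tau=\frac1{2^L-1}.
\]
The definition of $L$ gives $2\tau>2^{1-L}>\eps$.

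\medskip\noindent\textit{The base tree.}
Take a complete $b$-ary tree of depth $L$ with root $q$ and leaves $x_1,\ldots,x_M$, numbered from left to right. Call its vertices \emph{nodes}. Give each edge between depths $j$ and $j+1$ length $2^j\tau$. A node of depth $j$ has distance $\rho_j=(2^j-1)\tau$ from $q$. Thus $\rho_L=1$ and $\rho_{j+1}=2\rho_j+\tau$. Attach two pendant vertices $u_i$ and $v_i$ to each $x_i$ by edges of length $1$, and call the resulting tree $T$.

Suppose that $x_i$ is not in the subtree of a node $y$. If their lowest common ancestor has depth $j$, then $y$ has depth at least $j+1$, and so
\begin{equation}\label{eq:far}
  d_T(x_i,y)\ge(1-\rho_j)+(\rho_{j+1}-\rho_j)=1+\tau .
\end{equation}

For a node $y$, let $\st(y)$ be the largest $i$ such that $x_i$ lies in the subtree of $y$. Set $\st(v_i)=i$ and $\st(u_i)=i-1$. For $1\le i\le M$, let $S_i$ be the set of vertices of stage less than $i$ that have a neighbor of stage at least $i$.

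The only pendant vertex in $S_i$ is $u_i$. A node in $S_i$ has only leaves of index less than $i$ in its subtree, while its parent also has a leaf of index at least $i$. The parent is therefore an ancestor of $x_i$. It follows that $|S_i|\le(b-1)L+1$. Moreover,
\begin{equation}\label{eq:detour}
  d_T(v_i,s)+d_T(s,v_j)\ge4+2\tau\qquad\text{for all }s\in S_i\text{ and }j>i .
\end{equation}
If $s$ is a node, this follows by applying \eqref{eq:far} to $x_i$ and to $x_j$. If $s=u_i$, the left side equals $4+d_T(x_i,x_j)$, which is at least $5+\tau\ge4+2\tau$.

\medskip\noindent\textit{The graph.}
The vertices of $G$ are the pairs $(v,\alpha)$, where $v\in V(T)$ and $\alpha$ is a word of length $\st(v)$ over $\{1,\ldots,M\}$. Join $(v,\alpha)$ and $(v',\alpha')$ if $vv'$ is an edge of $T$ and one of the two words is a prefix of the other. The edge has the length of $vv'$. Every word of length $M$ determines a copy of $T$ in $G$ through its prefixes. These copies cover $G$ and share the only copy of $u_1$, so $G$ is connected. Every walk in $G$ projects to a walk of the same length in $T$.

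For a word $\alpha$ of length $i\ge1$, let $V_\alpha$ be the set of vertices whose words have $\alpha$ as a prefix. An edge leaving $V_\alpha$ ends at a vertex whose word is a proper prefix of $\alpha$. This vertex is a copy of a member of $S_i$.

\medskip\noindent\textit{Treewidth.}
Use the prefix tree of all words of length at most $M$ as the decomposition tree, and put $S_0=\varnothing$. For a word $\alpha$ of length $i$, its bag contains the vertices $(v,\alpha')$ such that $\alpha'$ is a prefix of $\alpha$ and either $\st(v)=i$ or $v\in S_i$. Each edge lies in the bag of the longer of its two words. A vertex $(v,\alpha')$ lies in the bag of $\alpha'$ and in the bags of exactly those proper extensions whose length is at most the largest stage of a neighbor of $v$. These bags form a subtree.

The vertices of stage $i\ge1$ are among $x_i$, its $L$ proper ancestors, $v_i$, and $u_{i+1}$. Each bag thus has at most $(b-1)L+1+(L+3)=bL+4$ vertices. The treewidth is at most $bL+3\le k$.

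\medskip\noindent\textit{Overlap.}
Suppose that a weak cover at radius $1$ with stretch $4+\eps$ has overlap less than $M$. Starting from the empty word $\alpha_0$, we choose words $\alpha_1,\ldots,\alpha_M$ and clusters $C_1,\ldots,C_M$.

Given $\alpha_{i-1}$, consider its $M$ one-letter extensions $\alpha$. The unit balls around the vertices $(x_i,\alpha)$ all contain $(u_i,\alpha_{i-1})$. Fewer than $M$ clusters contain that vertex, so two of these balls lie in a common cluster $C_i$. Let $\alpha_i$ and $\alpha_i'$ be their words. Then $C_i$ contains both $(v_i,\alpha_i)$ and $(v_i,\alpha_i')$.

In the copy of $T$ determined by $\alpha_M$, the root $(q,\alpha_M)$ is at distance $1$ from every $(x_i,\alpha_i)$. It therefore lies in every $C_i$.

Finally, let $i<j$. The vertex $(v_j,\alpha_j)\in C_j$ lies in $V_{\alpha_i}$, and the vertex $(v_i,\alpha_i')\in C_i$ does not. Every path between them passes through a copy of a member of $S_i$. By \eqref{eq:detour}, their distance is at least $4+2\tau>4+\eps$, so $C_i\ne C_j$. The root thus lies in $M$ distinct clusters, a contradiction.
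\end{proof}

Conroy and Filtser~\cite{cf} note that stretch below $4$ forces overlap linear in the number of vertices. The next proposition bounds how fast the overlap must grow as the stretch approaches $4$, already for $h=3$.

\begin{proposition}\label{prop:tree}
There are a tree with unit edge lengths and a radius $r$ such that every weak cover at radius $r$ with stretch $4+\eps$ has overlap at least $1/\eps$.
\end{proposition}
\begin{proof}
Put $r=\lceil1/\eps\rceil-1$ and $M=2r+1$, so that $r\ge1$, $\eps r<1$, and $M\ge1/\eps$. Take a complete $M$-ary tree of depth $4r$, and suppose that it has a cover of the stated kind with overlap less than $M$. Assign each vertex $x$ to a cluster containing $B(x,r)$.

Let $y$ have depth at most $2r$. Its descendants at distance exactly $r$ are assigned to clusters containing $y$, so their assignments divide them into fewer than $M$ nonempty groups. Hence some child of $y$ has no entire group in its subtree. Starting at the root, choose a downward path $y_0,\ldots,y_{4r}$ in which $y_{i+1}$ is such a child of $y_i$ for every $i\le2r$.

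For $0\le i\le2r$, let $C_i$ be the cluster assigned to $y_{i+r}$. It contains $y_{2r}$ and $y_{i+2r}$. By the choice of $y_{i+1}$, it also contains a descendant of $y_i$ at distance $2r$ below a different child. For $j>i$, that descendant is at distance $4r+j-i>(4+\eps)r$ from $y_{j+2r}\in C_j$. Thus $C_0,\ldots,C_{2r}$ are $M$ distinct clusters containing $y_{2r}$, a contradiction.
\end{proof}

\end{document}
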